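\documentclass[11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\h{\mathbb{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\var}{var}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{The Operator-Valued Chordal Loewner Equation \\ via Sums and Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jekel's theorem that, over a unital $C^*$-algebra, the Loewner equation is a bijection between Lipschitz mean-zero chordal Loewner chains and distributional Herglotz vector fields. We obtain the same bounds on support radii and the same uniqueness statement.

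Both directions come from one inequality: composing maps of the form $\id - G_\sigma$ agrees with adding their Cauchy transforms, up to the square of the total variance. The vector field is then a limit of sums, and the chain is a limit of compositions.

We also show by example that the subordination maps must be required to fix $\infty$, a normalization that the original proof uses implicitly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chordal Loewner Chains}

Loewner's method \cite{Loewner} encodes a nested family of conformal maps by a time-dependent vector field. In the upper half-plane, Bauer \cite{Bauer} proved that the equation $\partial_t F_t = F_t' \, V_t$ matches normalized chains $(F_t)$ with vector fields $V_t$ that are negatives of Cauchy transforms of probability measures. These chains also describe processes with monotone independent increments \cite{Schleissinger,FHS}. Hasebe, Hotta and Murayama \cite{HHM} treat chains that are only continuous in time by working with the time integral of the vector field, as we shall do.

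\subsection{Operator-Valued Loewner Chains}

Now replace the scalars by a unital $C^*$-algebra $\A$. The $\A$-valued Cauchy transforms were characterized by Williams \cite{Williams} and Anshelevich and Williams \cite{AW}, and the latter paper constructs generators for their composition semigroups. Jekel \cite[\S 5.2--5.3]{Jekel} proved the full analogue of Bauer's theorem for the equation
\begin{equation} \label{eq:Loewner}
\partial_t F(z,t) = DF(z,t)[V(z,t)].
\end{equation}
Since a Lipschitz curve in $\A$ need not be differentiable anywhere, $V$ is a distribution in $t$.

Jekel's proof, the only one we know in this generality, first builds a calculus for such distributions, including nonlinear substitution and a chain rule. To get $V$ from $F$, it shows that $DF$ is invertible throughout the half-plane, puts $V = DF^{-1}[\partial_t F]$, and then checks positivity by an approximation. To get $F$ from $V$, it solves a distributional ODE by Picard iteration.

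\subsection{Main Results}

We reprove this theorem without the distributional calculus, the inversion of $DF$, or the ODE. Write $F_t = F_s \circ F_{s,t}$, and let $V_{s,t}$ be the integral of $V$ over $[s,t]$. The following limits are taken over partitions $s = t_0 < \dots < t_m = t$ with mesh tending to zero.

{\bf From Chains to Vector Fields:} Theorem \ref{thm:differentiation} obtains $V$ as
\[
V_{s,t} = \lim \sum_j (F_{t_{j-1},t_j} - \id).
\]

{\bf From Vector Fields to Chains:} Theorem \ref{thm:integration} obtains $F$ as
\[
F_{s,t} = \lim \, (\id + V_{t_0,t_1}) \circ \dots \circ (\id + V_{t_{m-1},t_m}).
\]
Both limits exist by the elementary inequality \eqref{eq:main}. One Taylor expansion (Lemma \ref{lem:equation}) then gives both the Loewner equation and the uniqueness of its solutions. Corollary \ref{cor:bijection} is the resulting bijection.

{\bf Normalization at Infinity:} We require $F_{s,t}$ to fix $\infty$. In \cite[\S 5.2]{Jekel} the maps $F_{s,t}$ are reciprocal Cauchy transforms, so this holds there. The definition of a chain in \cite[\S 4.1]{Jekel} does not mention it, but the argument of \cite[\S 3.6]{Jekel} needs it, and \ref{app:example} shows that the theorem fails without it. The requirement excludes no chain for which the conclusion holds.

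The passage between additive and multiplicative functions of an interval is the idea behind product integration \cite{GJ} and the sewing lemma \cite{FPM}. For semigroups, second-order estimates of this kind produce the generator in \cite{BP} and \cite[\S 3]{AW}. The sums above also occur in \cite[\S 5.2]{Jekel}, as approximations to a vector field that has already been constructed. Our contribution is to base both directions on these limits alone.

The facts about Cauchy transforms in \S \ref{sec:NCP} and \S \ref{sec:chains} are known in substance \cite{PV,Williams,AW,Jekel}. We prove them all, including Williams's characterization. Thus we rely only on standard facts about Hilbert modules, analytic maps, and Taylor series of fully matricial functions.

\section{Operator-Valued Cauchy Transforms} \label{sec:NCP}

\subsection{Fully Matricial Functions and Laws}

For $\epsilon > 0$ and $R \geq 0$, with $1/0 = \infty$, put
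\[
\h_\epsilon = \bigsqcup_{n} \{z \in M_n(\A): \im z \geq \epsilon\}, \qquad
B_R = \bigsqcup_{n} \{w \in M_n(\A): \norm{w} < 1/R\},
\]
and let $\h = \bigcup_{\epsilon > 0} \h_\epsilon$. We omit $n$ from the notation, and topological statements refer to each $n$ separately. Inversion maps $\h$ onto $-\h$. A \emph{fully matricial function} on $\h$ or $B_R$ is a sequence of analytic maps into $M_n(\A)$ that respects direct sums and similarities by scalar matrices, and is bounded near $z \otimes 1_m$ uniformly in $m$, for each $z$.

We use the Cauchy estimates, the identity theorem, and Vitali's theorem for Banach-valued maps \cite[Chapter III]{HP}. Applied on complex lines, Vitali's theorem says the following. If a locally uniformly bounded sequence of analytic maps on a convex open set converges pointwise on a nonempty open subset, then it converges pointwise everywhere to an analytic map.

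Let $\A\ip{X}$ be the $*$-algebra of non-commutative polynomials in a self-adjoint variable $X$ with coefficients in $\A$. Linear maps act on matrices entrywise, and $X$ also denotes $X \otimes 1_n$. A \emph{generalized law} is a linear map $\sigma: \A\ip{X} \to \A$ such that $\sigma(P^*P) \geq 0$ for all $P \in M_n(\A\ip{X})$ and
\[
\norm{\sigma(a_0 X a_1 \cdots X a_k)} \leq K r^k \norm{a_0} \cdots \norm{a_k}
\]
for some constants $K$ and $r$. The infimum of such $r$ is $\rad \sigma$. A \emph{law} is a generalized law which is a unital $\A$-bimodule map.

The GNS construction on $\A\ip{X} \otimes \A$ gives a right Hilbert $\A$-module with a unital left action of $\A$, a vector $\xi$, and a self-adjoint operator $x$ such that
\[
\sigma(p) = \ip{\xi, p(x) \xi}, \qquad \norm{x} \leq \rad \sigma.
\]
The bound on $x$ follows by letting $k \to \infty$ in the iterated Cauchy--Schwarz inequality $\norm{X\zeta}^{2^k} \leq \norm{\zeta}^{2^k - 1} \norm{X^{2^k} \zeta}$. Conversely, any such data define a generalized law. The \emph{Cauchy transform} is
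\[
G_\sigma(z) = \ip{\xi, (z-x)^{-1} \xi}, \qquad z \in \h,
\]
where $\xi$ and $x$ are tensored with $1_n$. The \emph{$F$-transform} of a law $\mu$ is $F_\mu(z) = G_\mu(z)^{-1}$.

\begin{definition}
Let $\K$ be the set of functions $H = -G_\sigma$, where $\sigma$ is a generalized law. We shall see that $H$ determines $\sigma$, so we may write
\[
\rad H = \rad \sigma, \qquad \var H = \sigma(1) = \lim_{y \to \infty} (-iy) H(iy), \qquad |H| = \norm{\sigma(1)}.
\]
\end{definition}

Since $\norm{(z-x)^{-1}} \leq 1/\epsilon$ on $\h_\epsilon$, the resolvent identity gives, for $H \in \K$ and $z, z' \in \h_\epsilon$,
\begin{equation} \label{eq:basic}
\im H(z) \geq 0, \qquad \norm{H(z)} \leq \frac{|H|}{\epsilon}, \qquad \norm{H(z) - H(z')} \leq \frac{|H|}{\epsilon^2} \norm{z - z'}.
\end{equation}
In particular, $\id + H$ maps each $\h_\epsilon$ into itself.

\begin{lemma}[cf.\ \cite{PV}] \label{lem:Schur}
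The $F$-transforms of laws $\mu$ with $\mu(X) = 0$ are exactly the maps $\id + H$ with $H \in \K$. Moreover, $\mu(X^2) = \var H$.
\end{lemma}

\begin{proof}
For a law, $\ip{\xi,\xi} = 1$, and $a\xi = \xi a$ because the difference has norm zero. So the module splits as $\A \oplus E$, compatibly with the left action, with $\xi = 1 \oplus 0$. If $\mu(X) = 0$, then $x = \left[\begin{smallmatrix} 0 & \eta^* \\ \eta & x_0 \end{smallmatrix}\right]$ with $\eta = x\xi \in E$. Hence $\mu(X^2) = \ip{\eta,\eta}$, and the Schur complement formula gives $F_\mu(z) = z - \ip{\eta, (z - x_0)^{-1} \eta}$. Conversely, if $(E,\eta,x_0)$ realizes a generalized law, the same block matrix defines a mean-zero law.
\end{proof}

\subsection{Behavior at Infinity}

In the coordinate $w = z^{-1}$, translation by $a$ becomes
\[
\tau_a(w) = w(1 + aw)^{-1} = (1 + wa)^{-1} w.
\]
This makes sense whenever $\norm{a} \norm{w} < 1$, even if $w$ is not invertible. We have $\tau_a(w)^* = \tau_{a^*}(w^*)$, and if $\norm{w} \leq 1/r$ and $\norm{a}, \norm{b} < r$, then
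\begin{equation} \label{eq:tau}
\norm{\tau_a(w)} \leq \frac{1}{r - \norm{a}}, \qquad \tau_a(w) - \tau_b(w) = \tau_a(w) (b - a) \tau_b(w).
\end{equation}

\begin{definition}
An \emph{$R$-germ} is a fully matricial function $h$ on $B_R$ which is bounded on each smaller ball uniformly in $n$, and satisfies $h(0) = 0$ and $h(w^*) = h(w)^*$. A function $H$ is \emph{$R$-regular} if $H(z) = h(z^{-1})$ on $\h_y$ for some $R$-germ $h$ and some $y > R$. It is \emph{regular} if this holds for some $R$.
\end{definition}

Each $H \in \K$ with $\rad H \leq R$ is $R$-regular. Its germ is $h(w) = -\ip{\xi, \tau_{-x}(w) \xi}$, so that
\begin{align}
h(w) &= -\sum_{k \geq 0} \sigma\bigl(w(Xw)^k\bigr), \label{eq:series} \\
\norm{h(w)} &\leq |H|/d \quad \text{ if } \norm{w} \leq 1/(R+d) \text{ and } d > 0. \label{eq:germbound}
\end{align}
From \eqref{eq:tau} we also get a \emph{substitution rule}: if $h$ is an $R$-germ and $k$ is an $R'$-germ bounded by $R' - R$, then $h(\tau_{k(w)}(w))$ is an $R'$-germ. In particular, if $H$ and $K$ are regular, so is $z \mapsto H(z + K(z))$.

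The next result is due to Williams \cite{Williams} and Anshelevich and Williams \cite[Appendix]{AW}, whose tridiagonal test matrices we borrow.

\begin{proposition} \label{prop:criterion}
If $H$ is analytic on $\h$, is $R$-regular, and satisfies $\im H \geq 0$, then $H = -G_\sigma$ for a unique generalized law $\sigma$, and $\rad \sigma \leq R$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Each homogeneous Taylor term at $0$ of a fully matricial function on a ball is the matrix amplification of a single multilinear map on $\A$ \cite[Chapter 7]{KVV}. So the germ $h$ of $H$ has the form \eqref{eq:series} for some linear map $\sigma$. Let $N$ be the matrix with superdiagonal entries $a_0, \dots, a_k$, all of norm at most $1$, and zeros elsewhere. For $r > R$, the top right entry of $h(N/r)$ is $-r^{-k-1} \sigma(a_0 X a_1 \cdots X a_k)$. Thus $\sigma$ is unique and satisfies the exponential bound for every $r > R$.

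{\bf Step 2:} By the identity theorem, $h(w) = H(w^{-1})$ on the convex set $B_R \cap (-\h)$. Hence $\im h(a - i\epsilon b) \geq 0$ for small self-adjoint $a$, strictly positive $b$, and small $\epsilon > 0$. Since $h(a)$ is self-adjoint, differentiating at $\epsilon = 0$ gives
\begin{equation} \label{eq:positive}
0 \leq -Dh(a)[b] = \sum_{j,l \geq 0} \sigma\bigl( (aX)^j \, b \, (Xa)^l \bigr).
\end{equation}
By continuity, this holds for all $b \geq 0$.

Write a given $P \in M_n(\A\ip{X})$ as $\sum_i c_{i,0} X c_{i,1} \cdots X c_{i,k_i}$ with $c_{i,j} \in M_n(\A)$. Let $a$ be the direct sum over $i$ of the matrices indexed by $0, \dots, k_i$ that have $c_{i,j}$ in position $(j-1,j)$, $c_{i,j}^*$ in position $(j,j-1)$, and zeros elsewhere. Let $u$ be the row with $c_{i,0}$ in slot $0$ of block $i$. Let $v$ be the scalar column with $\delta^{-k_i}$ in slot $k_i$ of block $i$. Their other entries are zero.

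In block $i$, the $(0,k_i)$ entry of $(Xa)^l$ vanishes for $l < k_i$ and equals $X c_{i,1} \cdots X c_{i,k_i}$ for $l = k_i$. So $\sum_l u (\delta Xa)^l v$ is a power series in $\delta$ with constant term $P$. Apply \eqref{eq:positive} to $\delta a$ and $b = u^*u$, and compress by $v$. For small $\delta > 0$ this gives $0 \leq \sigma(P^*P) + O(\delta)$. Hence $\sigma$ is a generalized law, and $H = -G_\sigma$ by the identity theorem.
\end{proof}

\begin{corollary} \label{cor:closure} ~
\begin{enumerate}[(1)]
\item If $H, H' \in \K$, then $H + H' \in \K$ and $\rad(H + H') = \max(\rad H, \rad H')$.
\item Suppose that $H_m \in \K$, $\rad H_m \leq R$, $|H_m| \leq c$, and $H_m \to H$ pointwise on $\h$. Then $H \in \K$, $\rad H \leq R$, and $|H| \leq c$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Only $\rad H \leq \rad(H + H')$ needs an argument. As in \cite[\S 3.3]{Jekel}, apply
\[
\norm{\sigma(p)}^2 \leq \norm{\sigma(1)} \norm{\sigma(p^*p)} \leq \norm{\sigma(1)} \norm{(\sigma + \sigma')(p^*p)}
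\]
to monomials $p$.

(2) By \eqref{eq:basic}, \eqref{eq:germbound} and Vitali's theorem, $H$ is analytic and the germs of the $H_m$ converge on $B_R$ to an $R$-germ. So Proposition \ref{prop:criterion} applies. Finally, $\norm{H(iy)} \leq c/y$ gives $|H| \leq c$.
\end{proof}

\section{Composition and Subordination} \label{sec:chains}

\subsection{Composition is Almost Addition}

\begin{lemma} \label{lem:composition}
Let $H_1, \dots, H_m \in \K$ with $\rad H_j \leq M$ and $\sum_j |H_j| \leq c$. Put $\Phi = (\id + H_1) \circ \dots \circ (\id + H_m)$. Then
\begin{equation} \label{eq:main}
\norm[\Big]{\Phi(z) - z - \sum_j H_j(z)} \leq \frac{c^2}{\epsilon^3} \qquad \text{for } z \in \h_\epsilon.
\end{equation}
Moreover, $\Phi - \id$ belongs to $\K$, with variance $\sum_j \var H_j$ and radius at most $M + \sqrt{2c}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $z_m = z$ and $z_{j-1} = z_j + H_j(z_j)$, so that $\Phi(z) - z = \sum_j H_j(z_j)$. By \eqref{eq:basic}, we have $z_j \in \h_\epsilon$ and $\norm{z_j - z} \leq c/\epsilon$. Hence $\norm{H_j(z_j) - H_j(z)} \leq |H_j| \, c/\epsilon^3$, and summing gives \eqref{eq:main}.

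{\bf Step 2:} We run the same recursion near $\infty$; this is a discrete form of the estimate in \cite[\S 5.3]{Jekel}. Let $h_j$ be the germ of $H_j$, and let $\norm{w} \leq 1/(M + d)$ with $d > \sqrt{2c}$. Put
\[
w_m = w, \qquad w_{j-1} = \tau_{h_j(w_j)}(w_j), \qquad d_j = \Bigl( d^2 - 2\sum_{i > j} |H_i| \Bigr)^{1/2}.
\]
Since $d_j - |H_j|/d_j \geq d_{j-1}$, downward induction with \eqref{eq:tau} and \eqref{eq:germbound} gives $\norm{w_j} \leq 1/(M + d_j)$. So $\sum_j h_j(w_j)$ is an $(M + \sqrt{2c})$-germ, and it represents $\Phi - \id$. As $\im(\Phi - \id) \geq 0$, Proposition \ref{prop:criterion} applies. The variance is read off from \eqref{eq:main} at $z = iy$ as $y \to \infty$.
\end{proof}

\subsection{Subordination Maps}

\begin{lemma} \label{lem:inverse}
Let $H \in \K$ with $\rad H \leq R$ and $|H| < \gamma^2$, where $\gamma > 0$. There is an $(R + 3\gamma)$-germ $k$, bounded by $\gamma$, such that $z \mapsto z + k(z^{-1})$ is a right inverse of $\id + H$ on $\h_y$ for every $y > R + 3\gamma$.
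\end{lemma}

\begin{proof}
Let $w \in B_{R + 3\gamma}$ and $\norm{a} \leq \gamma$. Then $\norm{\tau_{a - x}(w)} \leq 1/(2\gamma)$. By \eqref{eq:tau}, the map $a \mapsto \ip{\xi, \tau_{a-x}(w) \xi}$ sends the closed ball of radius $\gamma$ into itself with Lipschitz constant $1/4$. Its iterates starting from $0$ are germs as functions of $w$, and they converge uniformly to the fixed point $k(w)$. For $w = z^{-1}$, the fixed point equation reads $k(w) = -H(z + k(w))$.
\end{proof}

We say that a fully matricial map $F: \h \to \h$ \emph{fixes $\infty$} if, for every $\lambda$, we have $\im F(iy) \geq \lambda$ for all large $y$. This holds for $\id + H$ with $H \in \K$.

\begin{lemma} \label{lem:division}
Let $F_j = \id + H_j$ for $j = 1,2,3$, and suppose that $F_3 = F_1 \circ F_2$. Assume that $H_1, H_3 \in \K$, and that $F_2: \h \to \h$ is fully matricial and fixes $\infty$. Then $F_2$ is determined by $F_1$ and $F_3$, we have $H_2 \in \K$, and
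\[
\rad H_2 \leq \rad H_3, \qquad \rad H_1 \leq \rad H_3 + 3 |H_3|^{1/2}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1:} Choose $\gamma > |H_1|^{1/2}$, so that $F_1$ is injective on $\h_\gamma$ by \eqref{eq:basic}. Let $\Omega$ be $F_3$ followed by the right inverse of $F_1$ from Lemma \ref{lem:inverse}. It is defined on some $\h_{y_0}$, and $\Omega - \id$ is regular by the substitution rule. For large $y$, both $F_2$ and $\Omega$ map a neighborhood of $iy 1_n$ into $\h_\gamma$. Since $F_1 \circ F_2 = F_1 \circ \Omega$, they agree there, and hence on $\h_{y_0}$ by the identity theorem. Thus $F_2$ is unique and $H_2$ is regular.

{\bf Step 2:} We use a familiar reduction to the scalar case (cf.\ \cite{BPV}). Let $a + ib \in \h$ with $a$ and $b$ self-adjoint, and let $\omega$ be a state on $M_n(\A)$. Then $f(\zeta) = \omega(F_2(a + \zeta b))$ is a self-map of the scalar upper half-plane, and $f(iy) = iy\,\omega(b) + O(1)$ by Step 1. Its Nevanlinna representation gives $\im f(i) \geq \omega(b)$. So $\im H_2 \geq 0$, and $H_2 \in \K$ by Proposition \ref{prop:criterion}.

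{\bf Step 3:} The function $L = H_3 - H_2 = H_1 \circ F_2$ is regular and $\im L \geq 0$, so $L \in \K$. By Corollary \ref{cor:closure} (1), both $H_2$ and $L$ have radius at most $R = \rad H_3$. Also $0 \leq \var H_2 \leq \var H_3$. For any $\gamma > |H_3|^{1/2}$, apply Lemma \ref{lem:inverse} to $H_2$. It gives $H_1(z) = L(z + k(z^{-1}))$ for $\im z$ large, so $H_1$ is $(R + 3\gamma)$-regular by the substitution rule. Proposition \ref{prop:criterion} now yields $\rad H_1 \leq R + 3\gamma$.
\end{proof}

\subsection{Loewner Chains}

\begin{definition} \label{def:chain}
A \emph{Lipschitz normalized Loewner chain}, or simply a \emph{chain}, is a family $F_t = F_{\mu_t}$ for $t \in [0,T]$ such that
\begin{enumerate}[(1)]
\item $F_0 = \id$, and each $\mu_t$ is a law with $\mu_t(X) = 0$;
\item $\norm{\mu_t(X^2) - \mu_s(X^2)} \leq C|t - s|$ for some constant $C$;
\item for $s \leq t$, we have $F_t = F_s \circ F_{s,t}$ for some fully matricial $F_{s,t}: \h \to \h$ that fixes $\infty$.
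\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:chain}
The subordination maps of a chain are unique and satisfy $F_{s,t} \circ F_{t,u} = F_{s,u}$. The functions $H_{s,t} = F_{s,t} - \id$ lie in $\K$, have uniformly bounded radii, and satisfy $|H_{s,t}| \leq C(t-s)$. Moreover, $t \mapsto F_t(z)$ is Lipschitz, uniformly for $z \in \h_\epsilon$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:Schur} and \ref{lem:division} give uniqueness, $H_{s,t} \in \K$, and
\[
\rad H_{s,t} \leq \rad H_{0,t} \leq \rad H_{0,T} + 3|H_{0,T}|^{1/2}.
\]
The composition law follows from uniqueness. Lemma \ref{lem:composition} gives $\var H_{s,t} = \mu_t(X^2) - \mu_s(X^2)$. Finally, by \eqref{eq:basic},
\[
\norm{F_t(z) - F_s(z)} = \norm{F_s(z + H_{s,t}(z)) - F_s(z)} \leq \Bigl(1 + \frac{CT}{\epsilon^2}\Bigr) \frac{C(t-s)}{\epsilon}. \qedhere
\]
\end{proof}

\section{The Loewner Equation} \label{sec:equation}

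\subsection{Definitions}

\begin{definition} \label{def:field}
A \emph{distributional Herglotz vector field} $V$ assigns to each $z \in \h$ a bounded linear map $\phi \mapsto V_\phi(z)$ from $L^1[0,T]$ to $M_n(\A)$. We require that $V_\phi \in \K$ and $|V_\phi| \leq C \norm{\phi}_{L^1}$ for all $\phi \geq 0$, with $C$ independent of $\phi$. We write $V_{s,t}$ for $V_{\chi_{[s,t]}}$, and put $\rad V = \rad V_{0,T}$.
\end{definition}

These are the fields $V(z,t) = -G_{\nu_t}(z)$ of \cite[\S 5.1]{Jekel}, where $\nu$ is a distributional family of generalized laws.

Giving $V$ is the same as giving functions $V_{s,t} \in \K$ with
\begin{equation} \label{eq:additive}
V_{s,t} + V_{t,u} = V_{s,u}, \qquad |V_{s,t}| \leq C(t-s).
\end{equation}
Indeed, \eqref{eq:additive} and Corollary \ref{cor:closure} (1) imply $\rad V_{s,t} \leq \rad V_{0,T}$. Define $V_\phi$ for step functions by linearity. Then $\norm{V_\phi(z)} \leq C\norm{\phi}_{L^1}/\epsilon$ on $\h_\epsilon$, so the definition extends to $L^1$. For $\phi \geq 0$, approximate by nonnegative step functions with the same integral and use Corollary \ref{cor:closure}.

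A \emph{locally Lipschitz family} consists of analytic maps $\Psi_t$ from $\h$ to the matrices over $\A$ such that each point has a neighborhood on which $\norm{\Psi_t - \Psi_s} \leq L|t-s|$ for some $L$. By the Cauchy estimates, $D\Psi_t(z)$ is then Lipschitz in $t$. Chains are locally Lipschitz by Proposition \ref{prop:chain}.

In \cite[\S 2.3]{Jekel}, both sides of \eqref{eq:Loewner} are bounded linear maps on $L^1[0,T]$. The left side sends $\chi_{[s,t]}$ to $\Psi_t(z) - \Psi_s(z)$. The right side is defined by approximating $t \mapsto D\Psi_t(z)$ uniformly by step functions. Indicators of intervals span a dense subspace of $L^1$, so $\Psi$ \emph{solves the Loewner equation} exactly when
\begin{equation} \label{eq:integral}
\Psi_t(z) - \Psi_s(z) = \lim_{|P| \to 0} \sum_j D\Psi_{t_{j-1}}(z)[V_{t_{j-1},t_j}(z)]
\end{equation}
for all $z$ and $s < t$. Here and below, $P$ is a partition $s = t_0 < \dots < t_m = t$ with mesh $|P|$. The limit is an ordinary Riemann--Stieltjes integral of one Lipschitz function against another.

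\subsection{The Equation as a Subordination Relation}

\begin{lemma} \label{lem:equation}
Suppose that a chain $F$ and a vector field $V$ satisfy
\begin{equation} \label{eq:tangent}
\norm{H_{s,t}(z) - V_{s,t}(z)} \leq \frac{C^2 (t-s)^2}{\epsilon^3} \qquad \text{for } z \in \h_\epsilon \text{ and } s \leq t.
\end{equation}
Then a locally Lipschitz family $\Psi$ solves the Loewner equation for $V$ if and only if $\Psi_t = \Psi_s \circ F_{s,t}$ for all $s \leq t$. In particular, $F$ solves it.
\end{lemma}

\begin{proof}
Let $E_{s,t}(z)$ be the left side of \eqref{eq:integral} minus the right side. It is additive over adjacent intervals. Let $w$ range over a compact subset of $\h$ at one matrix size. By the Cauchy estimates and a finite cover, $D\Psi_s(w)$ is bounded and Lipschitz in $s$, and
\[
\Psi_s(w + a) - \Psi_s(w) = D\Psi_s(w)[a] + O(\norm{a}^2)
\]
for small $a$, all uniformly in $w$ and $s$. Now $H_{s,t}(w)$ and $V_{s,t}(w)$ are $O(t-s)$, and they differ by $O((t-s)^2)$. Hence both $\Psi_s(F_{s,t}(w)) - \Psi_s(w)$ and the integral in \eqref{eq:integral} equal $D\Psi_s(w)[V_{s,t}(w)] + O((t-s)^2)$. Therefore, for small $t - s$,
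\begin{equation} \label{eq:Taylor}
\Psi_t(w) - \Psi_s(F_{s,t}(w)) = E_{s,t}(w) + O((t-s)^2).
\end{equation}

If the left side always vanishes, then $E_{s,t}(w)$ is additive and $O((t-s)^2)$. Summing over fine partitions shows that it is zero.

Conversely, suppose $E = 0$, and fix $z$ and $t$. The curve $u \mapsto F_{u,t}(z)$ has compact range in $\h$, since $F_{u,t}(z) - F_{v,t}(z) = H_{u,v}(F_{v,t}(z)) = O(v-u)$. Put $g(u) = \Psi_u(F_{u,t}(z))$. Applying \eqref{eq:Taylor} on $[u,v]$ with $w = F_{v,t}(z)$ gives $g(v) - g(u) = O((v-u)^2)$. So $g$ is constant, and $g(t) = g(s)$ is the claim.
\end{proof}

\subsection{Differentiation of Loewner Chains}

\begin{theorem} \label{thm:differentiation}
Every chain $F$ solves the Loewner equation for some distributional Herglotz vector field $V$. If $\rad H_{s,t} \leq M$ whenever $t - s$ is small enough, then $\rad V \leq M$.
\end{theorem}

\begin{proof}
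Such an $M$ exists by Proposition \ref{prop:chain}. For a partition $P$ of $[s,t]$, let $S_P = \sum_j H_{t_{j-1},t_j}$. Since $F_{s,t}$ is the composition of the maps $F_{t_{j-1},t_j}$, inequality \eqref{eq:main} says that
\begin{equation} \label{eq:sums}
\norm{H_{s,t} - S_P} \leq C^2 (t-s)^2/\epsilon^3 \quad \text{on } \h_\epsilon.
\end{equation}
If $Q$ refines $P$, applying this on each interval of $P$ gives $\norm{S_P - S_Q} \leq C^2 T |P|/\epsilon^3$. Any two partitions have a common refinement, so $S_P$ converges as $|P| \to 0$. Call the limit $V_{s,t}$.

The limit is additive. By Corollary \ref{cor:closure}, it lies in $\K$, with $\rad V_{s,t} \leq M$ and $|V_{s,t}| \leq C(t-s)$. So it defines a vector field. In the limit, \eqref{eq:sums} becomes \eqref{eq:tangent}, and Lemma \ref{lem:equation} finishes the proof.
\end{proof}

\subsection{Integration of the Loewner Equation}

\begin{theorem} \label{thm:integration}
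Let $V$ be a distributional Herglotz vector field with $\rad V \leq M$ and $|V_{s,t}| \leq C(t-s)$.
\begin{enumerate}[(1)]
\item There is a chain $F$ that solves the Loewner equation for $V$.
\item Its subordination maps are $F_{s,t} = \id - G_{\sigma_{s,t}}$, for generalized laws with
\[
\rad \sigma_{s,t} \leq M + \sqrt{2C(t-s)}, \qquad \norm{\sigma_{s,t}(1)} \leq C(t-s).
\]
\item Every locally Lipschitz solution $\Psi$ equals $\Psi_0 \circ F_t$ at time $t$. In particular, $F$ is the only solution with initial value $\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} For a partition $P$ of $[s,t]$, let
\[
\Phi_P = (\id + V_{t_0,t_1}) \circ \dots \circ (\id + V_{t_{m-1},t_m}).
\]
By Lemma \ref{lem:composition}, $\Phi_P - \id$ lies in $\K$ and obeys the two bounds in (2). So $\Phi_P$ preserves $\h_\epsilon$ and has Lipschitz constant at most $\Lambda = 1 + CT/\epsilon^2$ there. By \eqref{eq:main} and additivity,
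\begin{equation} \label{eq:products}
\norm{\Phi_P - \id - V_{s,t}} \leq C^2 (t-s)^2/\epsilon^3 \quad \text{on } \h_\epsilon.
\end{equation}
Suppose $Q$ refines $P$. We pass from $\Phi_P$ to $\Phi_Q$ by replacing the factors $\id + V_{t_{j-1},t_j}$, one at a time, by the corresponding compositions from $Q$. By \eqref{eq:products}, the $j$th replacement changes the map by at most $\Lambda C^2 (t_j - t_{j-1})^2/\epsilon^3$. Thus $\norm{\Phi_P - \Phi_Q} \leq \Lambda C^2 T|P|/\epsilon^3$, and $\Phi_P$ converges uniformly on each $\h_\epsilon$ as $|P| \to 0$. Call the limit $F_{s,t}$, and put $F_{t,t} = \id$.

{\bf Step 2:} By Corollary \ref{cor:closure} (2), $H_{s,t} = F_{s,t} - \id$ lies in $\K$ and obeys the bounds in (2). Concatenating partitions and using the uniform Lipschitz bound gives $F_{s,t} \circ F_{t,u} = F_{s,u}$. By Lemmas \ref{lem:Schur} and \ref{lem:composition}, $F_t = F_{0,t}$ is the $F$-transform of a mean-zero law $\mu_t$, and $\mu_t(X^2) - \mu_s(X^2) = \var H_{s,t}$. So $F$ is a chain. In the limit, \eqref{eq:products} becomes \eqref{eq:tangent}, and Lemma \ref{lem:equation} gives (1) and (3).
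\end{proof}

\begin{corollary} \label{cor:bijection}
The Loewner equation is a bijection between Lipschitz normalized Loewner chains and distributional Herglotz vector fields on $[0,T]$.
\end{corollary}

\begin{proof}
It remains to see that a chain $F$ solves the equation for only one $V$. If it solves the equation for $V$, then it is the chain built from $V$ in Theorem \ref{thm:integration}. Its subordination maps are unique, so they satisfy \eqref{eq:tangent}. Summing \eqref{eq:tangent} over a partition gives $V_{s,t} = \lim S_P$, which depends only on $F$.
\end{proof}

\appendix

\section{The Need for the Normalization at Infinity} \label{app:example}

By Theorem \ref{thm:integration} (3), every locally Lipschitz solution with initial value $\id$ has subordination maps that fix $\infty$. So this part of Definition \ref{def:chain} is necessary for Theorem \ref{thm:differentiation}. We show that it does not follow from the other parts, even for $\A = \mathbb{C}$. It suffices to work in the scalar half-plane $\mathbb{C}^+$, whose analytic self-maps extend to fully matricial self-maps by functional calculus.

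For $\delta > 0$, let
\[
U_\delta = \mathbb{C}^+ \setminus i(0, 2\sqrt{\delta}\,], \qquad D_\delta = \{z \in \mathbb{C}^+: |z| < \sqrt{\delta}\}.
\]
The map $J_\delta(z) = \sqrt{z^2 - 4\delta}$ sends $\mathbb{C}^+$ conformally onto $U_\delta$, and sends $U_\delta$ onto $U_{2\delta}$. The map $z - \delta/z$ sends $D_\delta$ conformally onto $U_\delta$. Hence $\Theta_\delta(z) = J_\delta(z - \delta/z)$ takes values in $U_\delta$ and maps $D_\delta$ conformally onto $U_{2\delta}$. The maps $g_u(z) = 1 + \sqrt{(z-1)^2 - 2u}$ for $u \geq 0$ form a semigroup of injective self-maps, and their images contain $D_\delta$ for $\delta \leq 1$.

For $t \in (0,2]$, let $\delta(t)$ be the power of $1/2$ with $3\delta(t) \leq t < 6\delta(t)$. Define
\[
F_0 = \id, \qquad F_t = \Theta_{\delta(t)} \circ g_{t - 3\delta(t)}.
\]
The three maps composed here are $F$-transforms of centered arcsine and Bernoulli laws. By Lemma \ref{lem:composition}, $F_t$ is the $F$-transform of a mean-zero law with variance $t$.

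Let $0 < s < t$. If $\delta(s) = \delta(t)$, then $F_t = F_s \circ g_{t-s}$. Otherwise $F_t$ takes values in $U_{\delta(t)} \subseteq U_{2\delta(s)}$. On that domain $F_s$ has an analytic right inverse, so again $F_t = F_s \circ F_{s,t}$ for an analytic self-map $F_{s,t}$. Thus Definition \ref{def:chain} holds except for the words ``that fixes $\infty$''.

However, for $\delta = 1/4, 1/8, \dots$, the limit of $F_t$ as $t \nearrow 6\delta$ is
\[
\Theta_\delta \circ g_{3\delta}(z) = z - \frac{6\delta}{z} - \frac{3\delta}{z^2} + O(z^{-3}),
\]
whereas $F_{6\delta}(z) = \Theta_{2\delta}(z) = z - 6\delta/z + O(z^{-3})$. So $t \mapsto F_t(z)$ is discontinuous for some $z$, and $F$ solves no Loewner equation.

\end{document}
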